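# Faster Classification via Two-Way Comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of building a minimum-cost decision tree that classifies $n$ weighted, ordered queries using equality tests and less-than tests. Chrobak and Young solved it in $O(n^4)$ time, which since 2002 has also been the best bound for the special case of search trees. We give an $O(n^3)$-time algorithm for arbitrary weights. If a query may belong to as many as $\Delta$ classes, the time is $O(\Delta n^3)$. For polynomially bounded integer weights we reduce the problem to min-plus matrix multiplication, obtaining time $\tilde O(\Delta n^{2.9964})$.

## 1 Introduction

A *two-way-comparison decision tree* (2WDT) finds a class containing a given query $q$ by asking questions of the forms "$q=k$?" and "$q<k$?". Its cost is the weighted sum, over all queries, of the number of questions asked. If the classes are singletons, the tree is a *two-way-comparison search tree* (2WST). One application of 2WDTs is method dispatch in object-oriented languages [5].

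Chrobak and Young [7] compute a minimum-cost 2WDT in time $O(n^3m)$, where $n$ is the number of queries and $m\ge n$ is the total size of the classes. When the classes partition the queries, this is $O(n^4)$. Let $\Delta$ be the largest number of classes containing any one query. We improve their bound to
$$O\big(n^3\min\{\Delta,\sqrt m\}+n^2m\big).$$
This is $O(n^3)$ for partitions, and in particular for 2WSTs. It is always $O(\Delta n^3)$, and it always saves a factor of $\Omega(\sqrt n)$ or more. For polynomially bounded integer weights, a second algorithm takes time $\tilde O(\Delta n^{2.9964})$. Both algorithms are deterministic.

**Related work.** Optimal search trees with three-way comparisons can be found in $O(n^3)$ time by dynamic programming over intervals [9], and in $O(n^2)$ time by exploiting monotonicity [10, 14]. Equality tests punch holes in the intervals, and so multiply the subproblems. Anderson et al. [2] gave an $O(n^4)$-time algorithm for 2WSTs with successful queries. Chrobak et al. [6] simplified it and extended it to unsuccessful queries. Atalig et al. [4] showed that the quadrangle inequality fails for 2WSTs. They also gave an $O(n^3\log(nR))$-time algorithm for 2WSTs with weights in $[1,R]$. To our knowledge, no $o(n^4)$ bound was known for arbitrary weights, even for 2WSTs.

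Alman and Vassilevska Williams [1] recently gave the first truly subcubic algorithm for the min-plus product of matrices with polynomially bounded integer entries. We use the faster version by Saha and Ye [11] as a black box, and only in Section 5.

**Our contributions.** The known dynamic programs consider every combination of an interval, a number of holes, and a position for a less-than test. We show that the interval and the position nearly determine the holes.

Theorem 1 (Section 2) states that the holes at a less-than node minimize an explicit function of the weights, subject to one constraint. The constraint comes from the two leaves adjacent to the test, and is specified by a single number, the *anchor*. Theorem 2 (Section 3) states that for partitions only $O(n)$ pairs of position and anchor can occur. Thus $O(n^3)$ combinations remain. Section 4 lists them in constant amortized time each, which gives the main result, Theorem 3. Section 5 proves the subcubic bound, Theorem 4. Two structural theorems from [7], quoted below, are used throughout.

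**The role of distinct weights.** Sections 2 and 3 assume that the weights are positive and distinct. As in [6, 7], a perturbation removes this assumption.

### 1.1 Definitions

We use the model of [7]. An instance consists of queries $Q=\{1,\dots,n\}$, weights $w(q)\ge0$, a collection $\mathcal C$ of subsets of $Q$ called *classes*, and a set $K\subseteq Q$ of *keys*. The allowed tests are $\langle =k\rangle$ and $\langle <k\rangle$ for $k\in K$. We regard the two *outcomes* of a test as complementary subsets of $Q$.

A *tree for* $R\subseteq Q$ is a binary tree of tests in which each leaf is labeled by a class containing all queries of $R$ that reach it. Its cost is $\sum_{q\in R}w(q)\,\mathrm{depth}(q)$. We seek a minimum-cost tree for $Q$, and assume that some tree for $Q$ exists. Hence every query lies in a class, and $n\le m\le\Delta n$. Arithmetic on weights takes unit time.

For a node $u$, let $Q_u$ be the set of queries reaching it, let $w(u)=w(Q_u)$, and let $T_u$ be its subtree, viewed as a tree for $Q_u$. The outcomes *leaving* a downward path are the outcomes not taken at its nodes, excluding the last node. With positive weights every optimal tree is *irreducible*: each test sends queries to both children, and no class contains the query set of a test node.

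**Levels.** Give the keys *ranks* $\rho(k)=1,\dots,|K|$ in order of increasing weight, breaking ties arbitrarily. Non-keys have rank $0$. Write $R^t=\{q\in R:\rho(q)\le t\}$. For nonempty $R$, its *level* is its largest rank, its *interval* is $[\min R,\max R]$, and its *holes* are the members of that interval outside $R$. A nonempty set of the form $[i,j]^t$ is *regular*.

**Blocks.** Splitting $Q$ just before every key divides it into *blocks*. No less-than test splits a block. The *left cut* of a block is its key, and its *right cut* is the next key, when these exist.

A node $v$ is *regular* if the key of every equality test at a proper ancestor outranks all queries in $Q_v$. In that case $Q_v=J^t$, where $t$ is the level of $Q_v$ and $J$ is the intersection of the less-than outcomes leading to $v$. The interval $J$ is a union of blocks.

**Spines.** Let $v$ be a less-than node. A key $l$ *represents* $v$ if $\langle<l\rangle$ splits $Q_v$ as $v$ does. The *left spine* starts at the yes-child of $v$ and always takes the no-outcome. The *right spine* starts at the no-child, and takes the no-outcome at equality tests and the yes-outcome at less-than tests. The spines end at the *inner leaves* $\Lambda_-$ and $\Lambda_+$, which we identify with their query sets. If $l$ represents $v$, then outcomes leaving the left spine lie within $\{q<l\}$, and outcomes leaving the right spine lie within $\{q\ge l\}$.

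### 1.2 Known structure of optimal trees

Let the weights be positive and distinct, and let $T$ be optimal.

**Theorem A** (Chrobak and Young [7, §2]). *Let $u_1\to u_2\to\dots\to u_d$ be a downward path in $T$. If the sibling of $u_2$ is lighter than $u_d$, then the outcomes leaving the path are pairwise disjoint.*

**Theorem B** (Chrobak and Young [7, §3]). *Suppose a key $k$ with $w(k)>w(x)$ reaches a node $\langle=x\rangle$ of $T$, and let $L_k$ be the leaf of $k$. Then a search for $x$ from that node's no-child would end at $L_k$. The path from the node to $L_k$ contains at most three tests, and $x$ is not in the class labeling $L_k$.*

Part (i) of the following consequence is a form of the side-weight lemma of [2].

**Observation 1.** *(i) If $b$ is a child of $u$, then every test node in the subtree of the other child of $u$ has a child of weight at most $w(b)$. (ii) Along any downward path, the keys of the equality tests decrease in weight.*

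*Proof.* If (i) failed at some node, Theorem A would make the outcome $u\to b$ disjoint from both outcomes of that node, hence empty. If $\langle=x\rangle$ were above $\langle=k\rangle$ with $w(k)>w(x)$, then $L_k$ would be the yes-child of $\langle=k\rangle$. No search for $x$ ends there, contrary to Theorem B. ∎

## 2 Level theorem for less-than tests

For an interval $I$, a key $l$, and a key $x\in I$, define
$$g(x)=w\big(\{q\in I:\ \rho(q)<\rho(x),\ \langle<l\rangle\text{ separates }q\text{ from }x\}\big)-w(x),$$
$$F_{I,l}(s)=\sum_{x\in I,\ \rho(x)>s}g(x)\qquad(0\le s\le|K|).$$

**Theorem 1.** *Let the weights be positive and distinct, and let $T$ be optimal. Let $v$ be a regular less-than node represented by $l$, and let $Q_v$ have interval $I$ and level $t$. Suppose $a\le t$ and no query in an inner leaf of $v$ has rank above $a$. Then $F_{I,l}(t)\le F_{I,l}(s)$ for all $s\ge a$.*

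**Intuition.** Suppose a tree tests the keys of $I$ for equality, heaviest first, and at some point applies $\langle<l\rangle$. Postponing $\langle<l\rangle$ until after $\langle=x\rangle$ saves one test for $x$. It adds one test for each remaining query on the other side of $l$. The net change is $g(x)$, so $F_{I,l}$ measures the cost of postponement. The theorem says that this calculation gives the right level even when the tests above and below $v$ do not form such a chain.

The next two lemmas prove the theorem, for $s>t$ and $s<t$ respectively.

**Lemma 1.** *For every $s>t$, we have $\sum_{x\in I,\ t<\rho(x)\le s}g(x)\le0$.*

*Proof.* Suppose not, and take the smallest violating $s$. Then $I$ has a key $x_0$ of rank $s$, and $g(x_0)>0$.

Every hole of $Q_v$ is tested for equality at an ancestor of $v$. Let $\Pi$ consist of the nodes from $\langle=x_0\rangle$ down to the parent of $v$. Call those that test a hole for equality *hole nodes*, and the rest *outer nodes*. By Observation 1(ii), the hole nodes test exactly the keys in the sum, in decreasing order of rank.

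For $u\in\Pi$, the outcome of $u$ that leads away from $v$ lies entirely on one side of $l$. Call this the *side of $u$*. Let $B_u$ be the set of queries in $Q_u$ that take this outcome, and let $O_u$ be the weight of the queries in $Q_u$ on the other side of $l$. If $u$ is outer, then $B_u$ is disjoint from $I$.

Move $\langle<l\rangle$ above $\Pi$. On each of its two sides, perform the tests of $\Pi$ that belong to that side, in their original order, and finish with the corresponding subtree of $v$. The resulting tree is correct. The queries in each $B_u$ gain the test $\langle<l\rangle$, and those counted in $O_u$ skip $u$. So the cost decreases by
$$\Gamma=\sum_{u\in\Pi}\big(O_u-w(B_u)\big).$$

A hole node testing $x$ contributes $g(x)$ to $\Gamma$, plus $w(B_{u})$ for each outer node $u$ below it on the opposite side. It remains to offset the term $-w(B_u)$ of each outer node $u$. If some hole node of $\Pi$ above $u$ is on the opposite side, its contribution does so.

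Otherwise, all hole nodes of $\Pi$ above $u$, including $\langle=x_0\rangle$, are on the side of $u$. Then all queries counted positively in $g(x_0)$ reach the child of $u$ that leads to $v$. Both that child's weight and $O_u$ are therefore at least $g(x_0)+w(x_0)>w(x_0)$. Observation 1(i) gives $w(B_u)\le w(x_0)<O_u$.

Thus $\Gamma$ is at least the sum in the lemma, which is positive. This contradicts optimality. ∎

**Lemma 2.** *For every $s$ with $a\le s<t$, we have $\sum_{x\in I,\ s<\rho(x)\le t}g(x)\ge0$.*

*Proof.* We interleave the two spines above $\langle<l\rangle$, much as one joins two treaps [12].

Let $S$ be the set of keys of rank above $s$. Neither inner leaf meets $S$. For queries $p,q$ of different ranks, let $\lambda(p,q)$ be the weight of the one of lower rank. For a set $X$ of queries less than $l$ and a set $Y$ of queries at least $l$, define
$$\mu(X,Y)=w\big((X\cup Y)\setminus S\big)+\sum_{\substack{p\in X,\ q\in Y\\ \{p,q\}\cap S\neq\emptyset}}\lambda(p,q).$$
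Equivalently, $\mu(X,Y)=w(X\cup Y)+G(X,Y)$, where $G(X,Y)$ is the sum of $g(x)$ over $x\in S\cap(X\cup Y)$, with $g$ computed in $X\cup Y$ instead of $I$.

*Claim.* Let $\alpha$ and $\beta$ be nodes on the left and right spines, with query sets $X$ and $Y$. Some tree for $X\cup Y$ has cost at most $\mathrm{cost}(T_\alpha)+\mathrm{cost}(T_\beta)+\mu(X,Y)$.

For the two children of $v$, the claim and the optimality of $T_v$ give $G\ge0$, which is the lemma. We prove the claim by induction on $|X|+|Y|$.

If $G(X,Y)\ge0$, join $T_\alpha$ and $T_\beta$ by $\langle<l\rangle$. So assume $G(X,Y)<0$. Let $x$ be the highest-ranked key in $X\cup Y$. Then $x\in S$, and by symmetry we may take $x\in X$. In particular, $\alpha$ is not a leaf.

For $B\subseteq X$, put $\delta(B)=\mu(X,Y)-\mu(X\setminus B,Y)$. This function is additive, with
$$\delta(\{p\})=\begin{cases}w(p)\,(1+|Y\cap S|)&p\notin S,\\ \sum_{q\in Y}\lambda(p,q)&p\in S.\end{cases}$$
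Consequently
$$\delta(\{x\})=w(Y),\qquad \delta(B)\ge\min\{w(B),w(Y)\}.\tag{1}$$

Now let $B$ be the query set of the off-spine child of $\alpha$. To *promote* $\alpha$, put its test at the root, keep its off-spine subtree, and on the other branch use the inductively obtained tree for $(X\setminus B)\cup Y$. This costs at most
$$\mathrm{cost}(T_\alpha)+\mathrm{cost}(T_\beta)+w(Y)+\mu(X\setminus B,Y).$$
Promotion therefore proves the claim whenever $\delta(B)\ge w(Y)$. By (1), this holds if $x\in B$ or $w(B)\ge w(Y)$. Assume neither.

*Case 1: $w(B)\ge w(x)$.* For each $q\in Y\cap S$,
$$\sum_{p\in B}\lambda(p,q)\ge\min\{w(B),w(q)\}=w(q).$$
If $B$ meets $S$, it follows that $\delta(B)\ge w(Y\cap S)+w(Y\setminus S)=w(Y)$.

If $B$ misses $S$, it follows that $\delta(B)\ge w(Y\cap S)+w(B)$. Here $w(B)\ge w(Y\setminus S)$. Otherwise both $X\setminus S$ and $Y\setminus S$ would weigh at least $w(x)$, making every term of $G(X,Y)$ nonnegative. So again $\delta(B)\ge w(Y)$, and promotion succeeds.

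*Case 2: $w(B)<w(x)$.* Let $\alpha=\alpha_1,\dots,\alpha_b$ be the spine nodes down to the one where $x$ leaves the spine, so $b\ge2$. Let $B=B_1,\dots,B_b$ be the query sets of their off-spine children. Observation 1(i) gives $w(B_i)\le w(B)<w(Y)$ for $i<b$.

Apply Theorem A to the path from $\alpha_1$ to the off-spine child of $\alpha_b$. It shows that $B_1,\dots,B_{b-1}$ all lie in the off-spine outcome of $\alpha_b$.

Put the test of $\alpha_b$ at the root. On its off-spine branch, perform the tests $\alpha_1,\dots,\alpha_{b-1}$, each with its off-spine subtree, and finish with the off-spine subtree of $\alpha_b$. On the other branch, use the inductively obtained tree for $X'\cup Y$, where $X'=X\setminus(B_1\cup\dots\cup B_b)$. The cost is at most
$$\mathrm{cost}(T_\alpha)+\mathrm{cost}(T_\beta)+w(Y)+\sum_{i<b}w(B_i)+\mu(X',Y).$$
By (1), $\delta(B_b)\ge w(Y)$ and $\delta(B_i)\ge w(B_i)$ for $i<b$. The last three terms thus total at most $\mu(X,Y)$. This proves the claim, the lemma, and Theorem 1. ∎

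## 3 Some optimal tree has few test positions

The weights remain positive and distinct. Among the optimal trees, consider those with the fewest equality tests. Among these, choose one that maximizes the sum of the squared weights of its leaves. Call such a tree *canonical*, and fix a canonical tree $T$.

For a less-than node $v$, let $A_-$ be the part of $Q_v$ in the last block that meets the yes-child's query set. Let $A_+$ be the part of $Q_v$ in the first block that meets the no-child's query set. The right cut of the former block and the left cut of the latter both represent $v$. The *anchor* of $v$ is the largest rank in $A_-\cup A_+\cup\Lambda_-\cup\Lambda_+$.

We next define a set $P(a)$ of candidate positions for each anchor $a$. Put $P(0)=K$. For $a\ge1$, call each nonempty set $A^a$, where $A$ is a block, an *$a$-block*. Its cuts are those of $A$.

Group the $a$-blocks greedily, from left to right, into *zones*. A zone starts with the first unassigned $a$-block, and takes successive $a$-blocks as long as their union lies in some class. Consider the at most 21 zones within ten zones of the one containing the key of rank $a$. For each, add the following to $P(a)$, when they exist:

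- the left cut of its first $a$-block and the right cut of its last;
- for each class $c$ containing its first $a$-block, the left cut of its first $a$-block not contained in $c$;
- for each class $c$ containing its last $a$-block, the right cut of its last $a$-block not contained in $c$.

**Theorem 2.** *In a canonical tree, each regular less-than node with anchor $a$ is represented by a key in $P(a)$. Moreover, $\sum_a|P(a)|=O(n\min\{\Delta,\sqrt m\})$.*

The proof uses two local exchanges.

**Lemma 3.** *(i) Let $u$ test $\langle=x\rangle$. No class contains all queries of $Q_u$ that lie in $x$'s block or later. The same holds with "earlier" in place of "later".*

*(ii) At a less-than node, let $(\Lambda,A)$ be $(\Lambda_-,A_+)$ or $(\Lambda_+,A_-)$. Suppose each leaf reached by a query of $A$ is either deeper than $\Lambda$, or equally deep and no heavier. Then no class contains $\Lambda\cup A$.*

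*Proof.* (i) Suppose some class contains those queries. By irreducibility they are not all of $Q_u$, so a cut of $x$'s block separates them from the rest. Replace $u$ by this less-than test. Send those queries to a leaf and the rest to the old no-subtree. No depth increases and an equality test disappears, a contradiction.

(ii) Suppose some class contains $\Lambda\cup A$. Shift the less-than test across the block of $A$, and label $\Lambda$ with that class. (If no cut lies beyond that block, delete the test and its branch for $A$, which lowers the cost.) The queries of $A$ now follow the spine to $\Lambda$. No depth increases and no equality test is added. If the cost is unchanged, weight has moved to $\Lambda$ from leaves no heavier than $\Lambda$. The sum of squares then increases, a contradiction. ∎

*Proof of Theorem 2.* For the size bound, fix $a\ge1$ and a zone. At most $\Delta$ classes contain its first $a$-block. If they yield $r$ distinct cuts, then $r$ of them contain initial segments of the zone of distinct positive lengths, so $r(r+1)/2\le m$. The same holds at the other end. Hence $|P(a)|=O(\min\{\Delta,\sqrt m\})$.

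Now let $v$ be a regular less-than node with anchor $a$. The case $a=0$ is immediate, so let $\kappa$ be the key of rank $a\ge1$. Recall that $Q_v=J^t$, where $J$ is a union of blocks, and note that $a\le t$. So every $a$-block within $J$ is contained in $Q_v$, and $A_-$ and $A_+$ are consecutive $a$-blocks.

*Step 1: $A_-$ or $A_+$ lies within ten zones of $\kappa$.* This is clear if either contains $\kappa$. Otherwise $\kappa$ is in an inner leaf, say $\Lambda_+$. Consider the $a$-blocks from $A_+$ through that of $\kappa$. Their queries follow the right spine unless removed by an equality test. The removed keys are lighter than $\kappa$, so by Theorem B there are at most three.

These $a$-blocks thus consist of at most three exceptional ones and at most four consecutive runs, each run contained in a class. By the greedy rule, a run meets at most two zones. So at most eleven zones are met in total.

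If $A_-$ and $A_+$ lie in different zones, the first rule for $P(a)$ now supplies a key representing $v$. So assume they lie in one zone $Z$. Since $Z$ has at least two $a$-blocks, some class $z$ contains $Z$.

*Step 2: one inner leaf extends beyond $Z$.* A query of $A_-$ can leave the left spine only at an equality test. Lemma 3(i) excludes this, since $A_-\subseteq z$. Thus $A_-\subseteq\Lambda_-$, and similarly $A_+\subseteq\Lambda_+$.

Take the shallower inner leaf, or the heavier one if their depths agree. Say it is $\Lambda_-$, with label $c$; the other case is symmetric. By Lemma 3(ii), no class contains $\Lambda_-\cup A_+$. Hence $A_+\not\subseteq c$ and $\Lambda_-\not\subseteq Z$. All ranks in $\Lambda_-$ are at most $a$, so $\Lambda_-$ contains a query $f$ in a block before $Z$.

*Step 3: $\Lambda_-$ contains the part of $Z$ up through $A_-$.* This part lies within $J$, hence in $Q_v$. Because $f$ follows the left spine, a yes-side query of $Q_v$ that is larger than $f$ can leave that spine only at an equality test.

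Suppose a key $x\in Z$ does so, at node $u$. Each other query of $Q_u$ in $x$'s block or later either ends in $\Lambda_-$ or is tested for equality below $u$. In the latter case it is lighter than $x$, by Observation 1(ii). In both cases its rank is at most $a$, so it lies in $Z\subseteq z$. This contradicts Lemma 3(i).

Therefore $A_+$ is the first $a$-block of $Z$ not contained in $c$. Its left cut is in $P(a)$ and represents $v$. ∎

**Equality tests on light keys.** It remains to handle regular nodes that test a key other than the heaviest for equality. By Theorem B such a node starts a short path to a leaf. We treat the whole path as one step.

Let $R$ be a regular set of level $t\ge1$ that lies in no class. Let $k$ be its key of rank $t$, and let $c$ be a class containing $k$. Define $N(k,c)$ to consist of the four members of $Q^t\setminus c$ nearest to $k$ on each side, or all of them on a side with fewer. The *menu* for $(R,c)$ consists of:

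- the equality tests on keys in $N(k,c)$;
- the less-than tests at both cuts of each block meeting $N(k,c)$;
- the less-than tests at both cuts of the block where the shortest prefix of $R$ lying in no class ends, and of the block where the shortest such suffix begins.

A *detour* for $(R,c)$ is a sequence of at most three menu tests, applied to $R$ in turn, each time keeping the part that contains $k$. We require that:

- each test splits the current set into two nonempty parts;
- the final set lies in $c$;
- the discarded outcome of a less-than test contains no key of an earlier equality test in the sequence.

There are $O(1)$ detours for $(R,c)$. The sets discarded by their less-than tests are regular.

**Lemma 4.** *Let $u$ be a regular node that tests $\langle=x\rangle$, where $x$ is not the heaviest key $k$ in $R=Q_u$. Let $c$ label $L_k$. Some detour for $(R,c)$ produces the same query sets as the path from $u$ to $L_k$. The off-path children of the less-than nodes on this path are regular nodes.*

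*Proof.* By Theorem B, the path has at most three tests and does not include $\langle=k\rangle$. Moreover, each equality key on it is outside $c$ and satisfies all its less-than outcomes.

Let $t=\rho(k)$. Any member of $Q^t\setminus c$ that lies between $k$ and such a key is in $R$ and satisfies the same outcomes. It cannot reach $L_k$, so it too is an equality key on the path. Thus all these keys belong to $N(k,c)$.

Suppose an off-path child of a less-than node contained a key $k'$ heavier than some equality key above it on the path. Theorem B, applied to both $k'$ and $k$, would give $L_{k'}=L_k$, which is false. So these children are regular.

Let $v$ be a less-than node on the path. Assume its off-path child is the yes-child; the other case is symmetric. By Theorem A, no other outcome leaving the path is a prefix of $Q$, so $\Lambda_+=L_k$. We find a suitable menu test representing $v$.

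*Case 1: $A_-\not\subseteq c$.* Let $f$ be the largest member of $A_-\setminus c$. All members of $Q^t\setminus c$ strictly between $f$ and $k$ are equality keys on the path. So $f\in N(k,c)$, and we use the right cut of its block.

*Case 2: $A_-\subseteq c$.* By Observation 1(i), the yes-child of $v$ weighs at most $w(x)<w(L_k)$. By Lemma 3(ii), some query of $A_-$ must then be shallower than $L_k$. This forces $v$ to be the second of three tests, and its yes-child to be the leaf $\Lambda_-$.

Every query of $A_+$ is now deeper than $\Lambda_-$, so by Lemma 3(ii) no class contains $\Lambda_-\cup A_+$. If the block of $x$ lies strictly between those of $A_-$ and $A_+$, use its left cut. Otherwise the shortest prefix of $R$ lying in no class ends in the block of $A_+$, and we use the left cut of that block.

In each case the chosen test represents $v$, and its discarded outcome contains no earlier equality key. ∎

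## 4 Algorithm

This section proves the main result.

**Theorem 3.** *A minimum-cost 2WDT can be computed in time $O(n^3\min\{\Delta,\sqrt m\}+n^2m)$. In particular, the time is $O(n^3)$ when the classes partition $Q$.*

*Proof.* The weights are now arbitrary nonnegative numbers. Define
$$\sigma(I,l,a)=\text{the smallest }s\in\{a,\dots,|K|\}\text{ that minimizes }F_{I,l}(s)\text{ over this range}.$$

**Recurrence 1.** Let $R$ be a regular set with interval $I$ and level $t$. Put $D(R)=0$ if a class contains $R$. Otherwise, $D(R)$ is the least of the following values, or $\infty$ if there are none.

- **(a)** If $t\ge1$, the value $w(R)+D(R^{t-1})$.
- **(b)** The value $w(R)+D(\{q\in R:q<l\})+D(\{q\in R:q\ge l\})$, for each $l$ with $\min R<l\le\max R$ such that, for some $a$, we have $l\in P(a)$ and $\sigma(I,l,a)=t$.
- **(c)** If $t\ge1$, the value of each detour for $R$. This is the total weight of the sets to which its tests are applied, plus $D$ of each set discarded by a less-than test.

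The algorithm evaluates $D(Q)$ with memoization and returns the corresponding tree.

*Correctness.* Every finite value is the cost of a tree, so it suffices to show that $D(Q)$ is at most the optimum.

For the analysis only, number the queries by a bijection $\pi:Q\to\{1,\dots,n\}$ that lists the keys in decreasing order of rank and then the non-keys. Put $w^*(q)=w(q)+\varepsilon^{\pi(q)}$. For small enough $\varepsilon>0$, these weights are positive, distinct, and consistent with the ranks. Also, any optimal tree for $w^*$ is optimal for $w$, since there are finitely many irreducible trees. Let $T$ be canonical for $w^*$.

We show by induction that $D(Q_v)\le\mathrm{cost}(T_v)$ for every regular node $v$, with costs measured by $w$. Leaves are immediate. An equality test on the heaviest key is covered by (a), and its no-child is regular. Other equality tests are covered by (c) and Lemma 4.

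So let $v$ be a less-than node with anchor $a$, and let $Q_v$ have interval $I$ and level $t$. Both children are regular. By Theorem 2, some $l\in P(a)$ represents $v$. By Theorem 1, $t$ minimizes the perturbed function $F^*_{I,l}$ over $s\ge a$. For small $\varepsilon$, it therefore minimizes $F_{I,l}$ too.

If $a\le s<t$, and $k$ is the key of rank $t$, then
$$F^*_{I,l}(s)-F^*_{I,l}(t)=F_{I,l}(s)-F_{I,l}(t)-\varepsilon^{\pi(k)}+O(\varepsilon^{\pi(k)+1}).$$
The left side is nonnegative, so $F_{I,l}(s)>F_{I,l}(t)$. Hence $t=\sigma(I,l,a)$, and (b) covers $v$. The root is regular, so the algorithm is correct.

*Basic operations.* For each level $t$, build prefix sums, predecessor and successor tables, and a range-maximum table of ranks, all for $Q^t$. These give the weight, size, endpoints, and level of any $[i,j]^t$ in constant time.

For each $t$, also scan every class in sorted order, in both directions. This finds, for each $q\in Q^t$, the longest run of $Q^t$ starting at $q$ that lies in a class, and the longest ending at $q$. Finally, build a class-membership table and all sets $N(k,c)$. The total time is $O(n^2\log n+nm)$.

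Menus and detours now take constant time each. To check that a detour's final set lies in $c$, it suffices to inspect $N(k,c)$, because at most three keys were removed. The sets $P(a)$ can be built directly in $O(n^2m)$ total time.

*Evaluating $F$.* In $O(n^3)$ time, tabulate
$$H(J,s)=\sum_{x\in J,\ \rho(x)>s}w\big(J^{\rho(x)}\big)$$
for all intervals $J$ and levels $s$. If $\langle<l\rangle$ splits $I$ into $I_-$ and $I_+$, then
$$F_{I,l}(s)=H(I,s)-H(I_-,s)-H(I_+,s)-w(I)+w(I^s).$$
So each value of $F$ takes constant time.

**Lemma 5.** *For fixed $l$ and $a$, the values $\sigma(I,l,a)$ for all intervals $I$ containing $l-1$ and $l$ can be computed in $O(n^2)$ total time.*

*Proof.* We first show that $\sigma$ does not decrease when $I$ grows. Call a level $t\ge a$ *good* if
$$\sum_{x\in I,\ s<\rho(x)\le t}g(x)>0\qquad\text{for all }s\text{ with }a\le s<t.$$
Then $\sigma$ is the largest good level. Let $t>a$ be good. Taking $s=t-1$ shows that the key $k$ of rank $t$ lies in $I$ and has $g(k)>0$.

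Add one query $y$ to $I$, and consider any of the displayed sums. No existing term decreases. Suppose the sum gains a new term $g(y)$, which is at least $-w(y)$. If $I$ has a key with rank in $(\rho(y),t]$ on the opposite side of $l$ from $y$, that key's term grows by $w(y)$. Otherwise $k$ and $y$ are on the same side, and $g(k)$ and $g(y)$ count the same opposite queries. Then $g(y)\ge g(k)>0$. In both cases the sum stays positive, so $t$ stays good.

Let $N$ be the least power of two that is at least $n$. For $0\le\xi,\eta\le N$, write $\sigma(\xi,\eta)$ for the value on the interval $Q\cap[l-\xi,\,l+\eta-1]$. This is nondecreasing in both coordinates. Compute it at the four corners by exhaustive search, then repeatedly halve the grid spacing.

Each new grid point lies in a cell of the previous grid. Its value lies between the values at the cell's lower and upper corners, so search only that range. As in Knuth's speedup [10], the differences between these corner values telescope along each diagonal of cells, to at most $n$. The pass with spacing $d$ therefore takes time $O((N/d)^2+nN/d)$. Summing over powers of two gives $O(n^2)$. ∎

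Apply Lemma 5 to each pair $(l,a)$ with $l\in P(a)$. For each interval $I$, append $l$ to a list indexed by $I$ and $\sigma(I,l,a)$. These lists supply the options in (b). By Theorem 2, building and scanning them takes time $O(n^3\min\{\Delta,\sqrt m\})$.

There are $O(n^3)$ regular sets, each with at most one option (a). A regular set with heaviest key $k$ has $O(1)$ detours per class containing $k$, so there are $O(n^2m)$ options (c) in all. This proves Theorem 3. ∎

## 5 A subcubic algorithm for integer weights

The *min-plus product* of matrices $A$ and $B$ has entries $\min_l(A_{il}+B_{lj})$. Saha and Ye [11] compute it deterministically in time $\tilde O(N^{2.9964})$ for $N\times N$ matrices with polynomially bounded integer entries.

**Theorem 4.** *If the weights are integers bounded by a polynomial in $n$, a minimum-cost 2WDT can be computed in time $\tilde O(\Delta n^{2.9964})$.*

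Speeding up an interval recurrence by matrix products goes back to Valiant [13]. The obstacle here is that different intervals need different levels. We show that all intervals through a given point need only a few levels in total.

With $\pi$ as in Section 4, replace each weight by $n^3w(q)+n+1-\pi(q)$. The added terms contribute less than $n^3$ to the cost of any irreducible tree. So optimal trees for the new weights are optimal for the old ones. The new weights are distinct positive integers, consistent with the ranks.

Fix a canonical tree $T$ for these weights, and put $h=4\lceil\log_2w(Q)\rceil+4$. The next lemma uses the bisection idea of [2, 7].

**Lemma 6.** *The height of $T$ is at most $h$.*

*Proof.* It suffices to show that $w(u')\le w(u)/2$ whenever $u'$ is four edges below $u$. Suppose not. By Theorem A, the four outcomes leaving the path from $u$ to $u'$ are pairwise disjoint. So none is the no-outcome of an equality test, and each is a single key, a prefix, or a suffix starting at a key. The third from the left starts at some key $l$.

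Replace $T_u$ by $\langle<l\rangle$ with a copy of $T_u$ on each side. In each copy, bypass the two path tests whose leaving outcomes lie on the other side. The cost changes by at most $w(u)-2w(u')<0$, a contradiction. ∎

**Lemma 7.** *For each $p\in Q$, one can find in time $\tilde O(\Delta n)$ a set of $O(\Delta h^2)$ keys that includes every hole of $Q_v$, for every regular node $v$ whose query set has $p$ in its interval.*

*Proof.* The *scale* of a key $x$ is $\lfloor\log_2w(x)\rfloor$. There are at most $h$ scales. For each scale, make two lists of its keys, starting at $p$ and moving left and right respectively.

From each list select the first $3h$ keys. Then consider each class $c$ containing at least $2h$ of those keys; there are at most $3\Delta/2$ such classes. For each, also select the first $h+1$ keys of the list that are outside $c$. This meets the size and time bounds.

Let $x$ be a hole of such a set $Q_v$, tested at the ancestor $u$. Let $Y$ consist of the keys before $x$ in its list. If $|Y|<3h$, then $x$ is selected, so assume otherwise.

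From the no-child of $u$, repeatedly descend to the heavier child, reaching a leaf $\Lambda$ with label $c$. By Observation 1(i), each subtree left behind weighs at most $w(x)$. It therefore contains at most one key of $x$'s scale. Also, $Y$ lies in the interval of $Q_v$, so each test above $u$ diverts at most one key of $Y$. Hence all but at most $h$ keys of $Y$ reach $\Lambda$.

In particular, $c$ contains at least $2h$ of the first $3h$ keys in the list. Each weighs more than $w(x)/2$, so $w(\Lambda)>h\,w(x)$. By Theorem A, a search for $x$ from the no-child of $u$ would end at $\Lambda$. If $x\in c$, then bypassing $u$ would give a correct tree and change the cost by at most $h\,w(x)-w(\Lambda)<0$. So $x\notin c$. At most $h$ keys of $Y$ are outside $c$, so $x$ is selected. ∎

*Proof of Theorem 4.* For each $p$, form a list of levels consisting of $|K|$ and of $\rho(x)-1$ for each key $x$ selected in Lemma 7. Suppose $v$ is regular and the interval $I$ of $Q_v$ contains $p$. Then $Q_v=I^s$ for some $s$ in this list: use the lightest hole, or $s=|K|$ if there is no hole.

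Store a value $D(R)$ for each regular set $R$ with at most $h$ holes, indexed by its endpoints and number of holes. There are $O(n^2h)$ such sets. By Lemma 6, they include the query sets of all regular nodes. Initially $D(R)$ is $0$ if a class contains $R$, and $\infty$ otherwise. Sets that are empty or not stored have value $\infty$.

Perform $h$ rounds. Each round uses the previous round's values to make offers to the stored sets, and each set keeps the least value it has seen. The round first offers options (a) and (c) of Recurrence 1, using the basic operations of Section 4. This takes time $O(\Delta n^2h)$.

For less-than tests, recursively halve $[1,n]$. For each resulting range $J$ with $|J|\ge2$, let $p$ be the last point of its left half. For each level $s$ in the list for $p$, compute
$$w([i,j]^s)+\min_{l\in K,\ i<l\le j}\Big(D\big([i,l-1]^s\big)+D\big([l,j]^s\big)\Big)\qquad\text{for all }i<j\text{ in }J,$$
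and offer this value to $[i,j]^s$. This is one min-plus product of dimension $|J|$, with a sufficiently large integer standing for $\infty$.

Every finite value is the cost of a tree. Conversely, every interval with at least two points contains the point $p$ of the smallest range containing it. So the test at each regular less-than node of $T$ is among those considered. By Lemma 4 and induction, after round $r$ we have $D(Q_v)\le\mathrm{cost}(T_v)$ for every regular node $v$ whose subtree has height at most $r$. The final value $D(Q)$ is therefore optimal. To recover a tree, work from the top down, at each set trying (a), (c), and every less-than test.

There are $O(\Delta h^3)$ products per range over all rounds. For $|J|\le\sqrt n$, use the naive algorithm; one product for each such range costs $O(n^2)$ in total. For larger ranges the entries are polynomial in $|J|$, so [11] applies. One product for each of those ranges costs $\tilde O(n^{2.9964})$ in total. Since $h=O(\log n)$, the theorem follows. ∎

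**Remarks.** The reduction works with any min-plus algorithm. Essayag and Zabokritskiy [8] obtain time $O(N^{2.993})$ for real entries. In their model, the same proof gives time $O(\Delta n^{2.993}\log^3(nU))$ for integer weights at most $U$.

We have not determined the optimal exponent. In particular, we do not know whether 2WSTs or 2WDTs admit an $O(n^2)$-time algorithm like Knuth's, or a truly subcubic algorithm for unrestricted weights. For overlapping classes, it is also open whether the bound of Theorem 3 can be reduced to $O(n^2m)$.
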